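\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cons}[thm]{Construction}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cP{{\cal P}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\cha{\mathrm{ch}_a}

\begin{document}

\title{\huge Abundant packings and a square root law\\
for choosability with separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi_\ell(G)$ be the list chromatic number of a graph $G$, and let $\chi_\ell(G,c)$ be
its variant in which the lists of adjacent vertices share at most $c$ colors.
The adaptable choosability $\cha(G)$ lies between $\chi_\ell(G,1)$ and $\chi_\ell(G)$.
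Molloy and Thron showed in 2011 that $\cha(G)$ grows with $\chi_\ell(G)$.
Esperet, Kang and Thomass\'e proved $\cha(G)=\Omega(\log\chi_\ell(G))$ and left open whether
$\cha(G)=\Omega(\sqrt{\chi_\ell(G)})$.

We settle this problem in a stronger form: $\chi_\ell(G)=O(\chi_\ell(G,1)^2)$ for every graph $G$.
This is best possible up to the constant. The proof carries the abundant packing argument of
F\"uredi, Kostochka and Kumbhat from complete graphs to all graphs, with the help of a
discrepancy theorem that replaces arbitrary lists by large subsets of one affine plane.
\end{abstract}

\section{Preliminaries on packings and lists}\label{s1}

Graphs are finite and simple, $[n]:=\{1,\dots,n\}$, and logarithms are natural.
The constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.
Given a set $L(v)$ of colors for each vertex $v$, an {\em $L$-coloring} of $G$ is a proper
coloring in which every $v$ gets a color from $L(v)$. The {\em list chromatic number} $\chi_\ell(G)$
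is the least $k$ such that one exists whenever all lists have size $k$.

Following Kratochv\'{\i}l, Tuza and Voigt~\cite{KTV}, call $L$ a {\em $(k,c)$-list} if all lists have
size $k$ and $|L(u)\cap L(v)|\le c$ on every edge $uv$. The graph is {\em $(k,c)$-choosable} if it can be
colored from every $(k,c)$-list, and $\chi_\ell(G,c)$ is the least such $k$.
A $(k,c)$-choosable graph is $(k+1,c)$-choosable. Its induced subgraphs are $(k,c)$-choosable,
since the other vertices can be given disjoint lists of new colors.

A family of $k$-subsets (blocks) of an $N$-set is an {\em $(N,k,c+1)$ packing} if any two blocks
share at most $c$ points. By Johnson's bound~\cite{J}, any $m$ of its blocks satisfy
\begin{equation}\label{johnson}
 |E_1\cup\dots\cup E_m|\ge \frac{mk^2}{(m-1)c+k}.
\end{equation}
The packing is {\em abundant} if it has more than $N$ blocks. When $k$ is a prime power, the $k^2+k$
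lines of the affine plane $AG(2,k)$ form an abundant $(k^2,k,2)$ packing.
F\"uredi, Kostochka and Kumbhat~\cite{FKK} used the blocks of abundant packings as lists, together
with~\eqref{johnson}, to prove that $\chi_\ell(K_n,c)=(1+o(1))\sqrt{cn}$ for fixed $c\ge1$.
We use their idea in the following form.

\begin{obs}\label{descent}
Let $G$ be $(k,c)$-choosable and let $\cP$ be a family of sets, any two sharing at most $c$ points.
Suppose that $v\mapsto P_v\in\cP$ is a proper coloring of $G$, and that $X(v)\subseteq P_v$,
$|X(v)|\ge k$ for all $v$. Then $G$ has an $X$-coloring.
\end{obs}

Indeed, $k$-subsets of the sets $X(v)$ form a $(k,c)$-list.
So a coloring by blocks can be traded for a coloring by points. If an abundant $(N,k,c+1)$ packing
exists, it follows that no induced subgraph of $G$ has chromatic number exactly $N+1$, and thus
$\chi(G)\le N$. In particular,
\begin{equation}\label{chi}
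 \chi(G)\le k^2\quad\text{if $G$ is $(k,1)$-choosable and $k$ is a prime power.}
\end{equation}
This is a counterpart of Molloy's theorem~\cite{M} that the adaptable chromatic number of $G$
is at least $(1+o(1))\sqrt{\chi(G)}$.

\section{Main result and an application}\label{s2}

We show that, up to a constant factor, \eqref{chi} remains true for the list chromatic number.

\begin{thm}\label{main}
There is a constant $C$ such that $\chi_\ell(G)\le C\,\chi_\ell(G,1)^2$ for every graph $G$.
\end{thm}

Since $\chi_\ell(G,c)\ge\chi_\ell(G,1)$, for each fixed $c\ge1$ the least value of $\chi_\ell(G,c)$ among the
graphs with $\chi_\ell(G)=n$ has order $\sqrt n$, the order attained by $K_n$.

The theorem follows from three statements. They concern graphs with small degrees, in a sense which
lets small outdegrees compensate for large indegrees.
Say that $H$ has {\em width at most $\Lambda$} if its edges can be oriented and split into one or more
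digraphs $D_j$ on $V(H)$, with reals $a_j,b_j\ge1$ and $\gamma_j\ge2$, so that for all $v$ and $j$
\begin{equation}\label{width}
 2\bigl(1+d^+_{D_j}(v)\bigr)\le e^{a_j},\qquad 2\bigl(1+d^-_{D_j}(v)\bigr)\le e^{b_j},\qquad\text{and}\qquad
 \sum_j\Bigl(\gamma_ja_j+\frac{b_j}{\gamma_j}\Bigr)\le\Lambda .
\end{equation}
This property passes to subgraphs. The first statement is proved in Section~\ref{s3}.

\begin{claim}\label{levels}
Let $k\ge2$ be a power of $2$ and let $G$ be $(k,1)$-choosable. Then $V(G)$ has a partition into
(possibly empty) levels $V_0,V_1,\dots$ such that\\
$(i)$ every vertex of $V_a$ has fewer than $k$ neighbors in $V_{a+2}\cup V_{a+3}\cup\cdots$,\\
$(ii)$ the edges inside levels and between consecutive levels form a graph of width $O(k)$.
\end{claim}

The second is a discrepancy theorem in which the number of vertices plays no role.
It is presented in Section~\ref{s4}.

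\begin{cons}\label{signs}
Let $H$ have width at most $\Lambda$. For each vertex $v$ let $I_v$ be an $n$-set and let $W_v$ be a
subspace of $\R^{I_v}$ of dimension at most $\rho$. Then there are vectors $s_v\in\{-1,0,1\}^{I_v}$ such that\\
$(i)$ $s_u(i)s_v(i)\ge0$ whenever $uv\in E(H)$ and $i\in I_u\cap I_v$,\\
$(ii)$ each $s_v$ has at most $\eta n$ zero coordinates,\\
$(iii)$ $|s_v\cdot w|\le\eta n\|w\|_\infty$ for all $v$ and all $w\in W_v$.\\
Here $\eta=C_0\bigl((\Lambda^2+\rho)/n\bigr)^{1/48}$ and $C_0$ is an absolute constant.
\end{cons}

The third is obtained in Section~\ref{s5} from Construction~\ref{signs} and Observation~\ref{descent}.

\begin{claim}\label{narrow}
Let $k\ge2$ be a power of $2$. If $H$ is $(k,1)$-choosable and has width at most $\Lambda$, then
$\chi_\ell(H)=O(k^2+\Lambda^2)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a power of two $k\ge2$ with $\chi_\ell(G,1)\le k\le2\chi_\ell(G,1)$. Let all lists $L(v)$ have size $m$,
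a large constant multiple of $k^2$. Apply Construction~\ref{signs} to the spanning subgraph in
Claim~\ref{levels}$(ii)$, where $I_v=L(v)$ and $W_v$ consists of the constant vectors.
We may assume $\eta\le1/6$, so both signs occur at least $m/3$ times in each $s_v$.
For $v\in V_a$ keep only the colors $i$ with $s_v(i)=(-1)^a$. Now adjacent vertices in consecutive
levels have disjoint lists.

Color the levels from the highest to the lowest. When $V_a$ is reached, each of its vertices has at least $m/3-k$
kept colors not used on its neighbors, by Claim~\ref{levels}$(i)$. The graph $G[V_a]$ is
$(k,1)$-choosable and has width $O(k)$, so by Claim~\ref{narrow} it can be colored from these.
\end{proof}

Theorem~\ref{main} solves a problem on adapted colorings. The {\em adaptable choosability} $\cha(G)$,
introduced by Kostochka and Zhu~\cite{KZ}, is the least $k$ with the following property. For all lists of
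size $k$ and every labeling of the edges by colors, the vertices can be colored from their lists so that no
edge has its own label on both ends. One has $\chi_\ell(G,1)\le\cha(G)\le\chi_\ell(G)$; for the first
inequality, label each edge by the common color of its two lists, if there is one~\cite{EKT}.

Molloy and Thron~\cite{MT} proved that $\cha(G)=\Omega(\log^{1/5}\chi_\ell(G))$.
Esperet, Kang and Thomass\'e~\cite[Section~2.2]{EKT} improved this to $\Omega(\log\chi_\ell(G))$,
the best published bound we know of, and left open whether $\Omega(\sqrt{\chi_\ell(G)})$ holds.
They obtained the logarithmic bound for $\chi_\ell(G,1)$ as well when $G$ is bipartite. That
$\chi_\ell(G,1)$ tends to infinity with $\chi_\ell(G)$ in general follows from their work and a theorem of Kwan,
Letzter, Sudakov and Tran~\cite{KLST}. All these bounds are deduced from bounds in terms of the minimum degree,
and this route cannot give more than a logarithm because $\chi_\ell(K_{d,d})=O(\log d)$.
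Theorem~\ref{main} gives the full answer.

\begin{cor}\label{adapt}
Every graph $G$ satisfies $\cha(G)\ge\sqrt{\chi_\ell(G)/C}$.
\end{cor}

The order of magnitude is best possible, since $\cha(K_n)=O(\sqrt n)$, see~\cite{KZ}.

\section{Levels of small width}\label{s3}

In this section $k=2^t\ge2$ and $G$ is $(k,1)$-choosable. Put
$$
 d_j:=k^4\binom{k+k/2^j}{k}^2\quad(0\le j<t),\qquad d_t:=k,\qquad R_j:=2^{(j+4)k}\quad(0\le j\le t).
$$
We have $\binom{k+s}{k}\le(2ek/s)^s$ for $1\le s\le k$, and $\log k\le t+1\le (j+1)k/2^j$. Hence
\begin{equation}\label{dj}
 \log d_j=O\bigl((j+1)k/2^j\bigr).
\end{equation}
The next lemma uses Alon's random lists~\cite{A}. As in~\cite{EKT,FKK2}, the lists on the two sides of a
bipartite graph come from two families whose members meet in at most one point across.

\begin{lem}\label{sparse}
Let $A\subseteq V(G)$ and $K:=8R_0d_0$. Then\\
$(i)$ for $0\le j\le t$, at most $R_j|A|$ vertices have $d_j$ or more neighbors in $A$,\\
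$(ii)$ $A$ spans at most $K|A|$ edges.
\end{lem}

\begin{proof}
$(i)$ Put $\beta:=2^{-(j+1)k}$. Suppose that $A'$ and $B'$ are disjoint vertex sets, lists are fixed on $A'$, and the
vertices of $B'$ get independent random lists, the outcome always being a $(k,1)$-list of $G[A'\cup B']$.
Suppose also that for each choice of colors on $A'$ from the lists, each $v\in B'$ finds all of its colors on its
neighbors in $A'$ with probability at least $\beta$. A coloring always exists, so
$k^{|A'|}e^{-\beta|B'|}\ge1$ and
\begin{equation}\label{block}
 |B'|\le k|A'|/\beta.
\end{equation}
Let $B$ be the set of vertices outside $A$ with at least $d_j$ neighbors in $A$. Using~\eqref{chi}, split
$V(G)$ into independent sets $S_1,\dots,S_{k^2}$.

For $j=t$ take $A'=A$ and $B'=B\cap S_b$. Give the vertices of $A$ pairwise disjoint $k$-lists.
Each $v\in B'$ selects $k$ neighbors in $A$ and takes one random color from each of their lists.
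As $k^{-k}\ge\beta$, inequality~\eqref{block} holds. Summing over $b$ gives $|B|\le k^3|A|/\beta$.

For $j<t$ let $s:=k/2^j$. Take $k$ disjoint rows of $k+s$ colors each, and let $\cF$ consist of the $k$-sets
lying in one row. Then $d_j=k^2|\cF|^2$. So $B$ is covered by the sets $B_{ab}$ of those vertices of
$B\cap S_b$ that have at least $|\cF|^2$ neighbors in $A':=A\cap S_a$. Fix $a$ and $b$, and give the vertices of $A'$
independent random lists from $\cF$. A vertex of $B_{ab}$ misses some member of $\cF$ among the lists of its neighbors with
probability at most $|\cF|e^{-|\cF|}\le1/2$. Fix the lists so that the set $B'$ of vertices missing no
member contains at least half of $B_{ab}$. However $A'$ is colored, every $v\in B'$ sees more than $s$ colors of each
row on its neighbors. Let the list of $v$ consist of one random color from each row. Both $A'$ and $B'$ are
independent, so we get a $(k,1)$-list, and $(s/(k+s))^k\ge\beta$. By~\eqref{block},
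$|B_{ab}|\le2k|A\cap S_a|/\beta$, and thus $|B|\le2k^3|A|/\beta$.

In both cases $|A|+|B|\le3k^3|A|/\beta\le R_j|A|$.

$(ii)$ Otherwise some nonempty set $U$ induces a graph of minimum degree at least $K$. Put each vertex of $U$ into
a random set $A'$ with probability $1/(4R_0)$, independently. The number of neighbors of $v\in U$ in $A'$ is binomial with mean at
least $2d_0\ge8$. By Chebyshev's inequality it is at least $d_0$ with probability at least $1/2$.
Taking expectations in $(i)$ we get $|U|/2\le|U|/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{levels}]
Put $M_j:=2^{j+3}R_j$ for $0\le j\le t$, and $M_{t+1}:=M_t^2$. For a function $w\ge0$ on $V(G)$ let $w_j(v)$ be the
$d_j$th largest value of $w$ on the neighbors of $v$, or $0$ if $v$ has fewer than $d_j$ neighbors. Define
$$
 (Tw)(v):=\frac1{8K}\sum_{u:\,uv\in E(G)}\min\{w(u),w(v)\}+\sum_{j=0}^t\frac{w_j(v)}{M_j}.
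$$
Apply Lemma~\ref{sparse} to the sets $\{v:w(v)>y\}$ and integrate over $y>0$. We obtain
$\sum_vw_j(v)\le R_j\sum_vw(v)$ and $\sum_{uv\in E(G)}\min\{w(u),w(v)\}\le K\sum_vw(v)$.
Hence $\sum_v(Tw)(v)\le\frac12\sum_vw(v)$. The map $T$ is monotone and continuous. So the iterates of
$w\mapsto1+Tw$, started from $0$, increase to a finite solution of $w=1+Tw$. For this $w\ge1$, every vertex $v$ has
\begin{align}
 &\text{fewer than $d_j$ neighbors $u$ with $w(u)\ge M_jw(v)$, for $0\le j\le t$,}\label{up}\\
 &\text{at most $8KM$ neighbors $u$ with $w(u)\ge w(v)/M$, for each $M\ge1$.}\label{down}
\end{align}

Let $V_a:=\{v:M_t^a\le w(v)<M_t^{a+1}\}$. Then $(i)$ follows from~\eqref{up} with $j=t$.
On each edge in $(ii)$, the ratio of the larger weight to the smaller one is below $M_{t+1}$. Orient the edge toward its
heavier end, breaking ties arbitrarily. By~\eqref{down}, the edges with ratio below $M_0$ form a graph of maximum
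degree at most $8KM_0=e^{O(k)}$. With $\gamma=2$ they contribute $O(k)$ to the sum in~\eqref{width}.
For $0\le j\le t$ let $D_j$ consist of the edges with ratio in $[M_j,M_{j+1})$. By~\eqref{dj}, \eqref{up}
and~\eqref{down} we can take $a_j=O((j+1)k/2^j)$ and $b_j=O((j+1)k)$. With $\gamma_j:=2^{1+j/2}$ these digraphs
contribute $O\bigl(k\sum_j(j+1)2^{-j/2}\bigr)=O(k)$.
\end{proof}

\section{Construction of the signs}\label{s4}

Here we prove Construction~\ref{signs}. The signs are read off from angles that minimize a potential.
Regularized maxima as potentials, and dimension counts for finding good directions, are familiar in discrepancy theory,
see~\cite{BF,LRR,PV}. Our regularizer is built from the edges of $H$, so that its size depends on the width
and not on the number of vertices.

We may assume that $H$ is connected. Write $V:=V(H)$, $I:=\bigcup_vI_v$, and
$$
 \delta:=\bigl((\Lambda^2+\rho)/n\bigr)^{1/48},\qquad \tau:=\delta^{12},\qquad p:=\tau\sqrt n.
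$$
We may assume $\delta\le1/2$, since otherwise the zero vectors will do. Enlarge $W_v$ so that it contains the constant
vectors, and let $P_v$ be the orthogonal projection onto $W_v$. With the data of~\eqref{width} we have
\begin{equation}\label{par}
 2\le\sum_j\gamma_j\le\Lambda\le\tau^2\sqrt n=\tau p,\qquad \dim W_v\le\tau n.
\end{equation}
Let $O_j(v)$ consist of $v$ and its outneighbors in $D_j$, and let $O(v):=\bigcup_jO_j(v)$.
For $x\in\R^{V\times I}$ with coordinates $x_v(i)$, let $x_v:=(x_v(i))_{i\in I_v}$.
Functions and products of vectors are taken coordinatewise, a dot denotes the scalar product, and $|\cdot|$ is the Euclidean norm. Define
$$
 F_v(x):=\frac pn\sum_{\ell=1}^\infty\ell^{-4}\,|P_v\cos(\ell x_v)|^2,\qquad
 y_v(i):=\max_{u\in O(v)}|x_u(i)-x_v(i)|.
$$

\begin{lem}\label{angles}
There is an $x\in[0,\pi]^{V\times I}$ such that $F_v(x)=O(\delta^6p)$ and
$\sum_{i\in I_v}y_v(i)=O(\delta^6n)$ for every $v\in V$.
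\end{lem}

\begin{proof}
The function $F_v$ depends only on $x_v$, is twice continuously differentiable, and satisfies $0\le F_v\le2p$.
Its second derivative in direction $g$ is
$$
 F_v''(g)=\frac{2p}n\sum_\ell\ell^{-2}\Bigl(|P_v(g_v\sin\ell x_v)|^2-(P_v\cos\ell x_v)\cdot(g_v^2\cos\ell x_v)\Bigr).
$$
Also $|\nabla F_v|\le\frac{2p}n\sum_\ell\ell^{-3}|P_v\cos\ell x_v|$. Using $\sum\ell^{-2}\le2$,
$|P_v\cos\ell x_v|\le\sqrt n$, $\mathrm{tr}\,P_v\le\tau n$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{F}
 |\nabla F_v|^2\le\frac{8p}{n}F_v\le16\tau^2,\qquad F_v''(g)\ge-4\tau|g_v|^2,\qquad \mathrm{tr}\,F_v''\le4\tau p-2F_v.
\end{equation}

\medskip\noindent{\em The potential.}
A {\em step from $v$} is a tuple $\alpha=(v,i,j,u,\eps)$ with $i\in I_v$, $u\in O_j(v)$ and $\eps=\pm1$.
In a sum over $\alpha$, these letters denote its entries. For a positive vector $\mu\in\R^V$ put
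$$
 z_\alpha:=\exp\Bigl(\frac{\eps p\,(x_u(i)-x_v(i))}{\gamma_j}\Bigr)\Bigl(\frac{\mu_u}{\mu_v}\Bigr)^{1/\gamma_j^2},\qquad
 Z_{vij}:=\sum_{u,\eps}z_\alpha,
$$
$$
 U_v:=F_v(x)+\frac1n\sum_{i\in I_v}\sum_j\gamma_j\log Z_{vij},\qquad \Psi(x,\mu):=\sum_v\mu_vU_v.
$$
The terms with $u=v$ show that $Z_{vij}\ge2$, so all summands are nonnegative. The function $\Psi$ extends continuously
to $\mu\ge0$, a vertex with $\mu_v=0$ contributing $0$. Let $\Phi(x)$ be the maximum of $\Psi(x,\mu)$ over the simplex of
probability vectors $\mu$.

Put $\theta_\alpha:=z_\alpha/Z_{vij}$ and $Q_\alpha:=\mu_v\theta_\alpha/n$. For fixed $v$ and $j$ the numbers $Q_\alpha$ sum
to $\mu_v$. For $h,h'\in\R^V$ and $g\in\R^{V\times I}$ define $\langle h,h'\rangle:=\sum_v\mu_vh_vh'_v$ and
$$
 \cE(h):=\sum_\alpha\frac{Q_\alpha}{\gamma_j}(h_u-h_v)^2,\qquad
 Y_v(g):=\nabla F_v\cdot g_v+\frac pn\sum_{\alpha\text{ from }v}\theta_\alpha\,\eps\,(g_u(i)-g_v(i)).
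$$
Differentiate $\Psi$ at $t=0$ along the line $\bigl(x+tg,\ \mu(1+th)\bigr)$. For $\lambda_\alpha:=\log z_\alpha$ we have
$$
 \lambda_\alpha'=\frac{\eps p\,(g_u(i)-g_v(i))}{\gamma_j}+\frac{h_u-h_v}{\gamma_j^2},\qquad
 \lambda_\alpha''=-\frac{h_u^2-h_v^2}{\gamma_j^2}.
$$
Moreover, $(\log Z_{vij})'=\sum_{u,\eps}\theta_\alpha\lambda'_\alpha$ and
$(\log Z_{vij})''\le\sum_{u,\eps}\theta_\alpha\bigl(\lambda''_\alpha+(\lambda'_\alpha)^2\bigr)$. Hence
\begin{align}
 \Psi'&=\langle1,Y(g)\rangle+\langle h,U\rangle+\sum_\alpha\frac{Q_\alpha}{\gamma_j}(h_u-h_v),\label{d1}\\
 \Psi''&\le\sum_v\mu_vF_v''(g)+2p^2\sum_\alpha\frac{Q_\alpha}{\gamma_j}(g_u(i)-g_v(i))^2
   +2\langle h,Y(g)\rangle-\frac12\cE(h).\label{d2}
\end{align}
In~\eqref{d2} we used $2h_v(h_u-h_v)-(h_u^2-h_v^2)=-(h_u-h_v)^2$, the inequality $(a+b)^2\le2a^2+2b^2$ for
$(\lambda'_\alpha)^2$, and $2\gamma_j^{-3}\le\frac12\gamma_j^{-1}$.

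With $g=0$ the same calculation shows that each summand $\mu_v\log Z_{vij}$ is concave in $\mu$.
Since $H$ is connected, $\cE$ vanishes only on constants. So the Hessian of $\Psi$ in $\mu$ is negative definite
along the simplex at all interior points.

The maximum is not on the boundary. Indeed, at a boundary point there is an arc $vu$ of some $D_j$ with exactly one of
$\mu_v,\mu_u$ equal to $0$. Move a small fraction $t$ of the way toward the uniform vector.
All summands of $\Psi$ are concave and nonnegative, so each loses at most a fraction $t$ of its value.
But $\mu_v\log Z_{vij}$ gains at least a positive multiple of $t\log(1/t)$ if $\mu_v=0$, and of $t^{1/\gamma_j^2}$ if
$\mu_u=0$. Thus the maximizer is unique and interior. By the implicit function theorem it is a $C^1$ function of $x$.
Then $\nabla\Phi=\nabla_x\Psi$ at the maximizer, and $\Phi$ is $C^2$.

Replacing every coordinate $a$ of $x$ by $\arccos(\cos a)$ preserves each $F_v$ and increases no $|x_u(i)-x_v(i)|$.
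So it does not increase $\Psi$. Therefore $\Phi$ attains its minimum over the whole of $\R^{V\times I}$ at some
$x\in[0,\pi]^{V\times I}$. Fix this $x$ and its maximizer $\mu$, and write $\Phi=\Phi(x)$.
We shall prove that $\Phi=O(\sqrt\tau\,p)$.

\medskip\noindent{\em The second order condition.}
Diagonalize $\cE$ in a basis that is orthonormal for $\langle\cdot,\cdot\rangle$. Let $f_1=1,f_2,\dots,f_r$ be the basis
vectors with eigenvalue at most $1/\sqrt n$. Put
$$
 f(v):=(f_1(v),\dots,f_r(v)),\qquad\sigma_v:=|f(v)|^2\ge1,\qquad\nu_v:=\mu_v\sigma_v/r.
$$
Then $\nu$ is a probability vector, and
\begin{equation}\label{slow}
 \sum_\alpha\frac{Q_\alpha}{\gamma_j}|f(u)-f(v)|^2\le\frac r{\sqrt n}.
\end{equation}
For $\xi=(\xi_i)_{i\in I}\in(\R^r)^I$ let $g_v(i):=f(v)\cdot\xi_i$, and consider the quadratic form
$$
 B(\xi):=\sum_v\mu_vF_v''(g)+2p^2\sum_\alpha\frac{Q_\alpha}{\gamma_j}(g_u(i)-g_v(i))^2+2\sqrt n\,\langle Y(g),Y(g)\rangle.
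$$
The second derivative of $\Phi$ in direction $g$ is nonnegative. It equals $\Psi''$ when $\mu h$ is the derivative of the
maximizer in direction $g$. If $Y=Y(g)$ is orthogonal to $f_1,\dots,f_r$, then
$2\langle h,Y\rangle-\frac12\cE(h)\le2\sqrt n\langle Y,Y\rangle$ for every $h$, because the other eigenvalues
exceed $1/\sqrt n$. In that case~\eqref{d2} gives $B(\xi)\ge0$. Only $r$ linear conditions were imposed on $\xi$,
so $B$ has at most $r$ negative eigenvalues. By~\eqref{F} and orthonormality, every $\xi$ satisfies
$B(\xi)\ge-4\tau\sum_v\mu_v|g_v|^2\ge-4\tau|\xi|^2$. Hence $\mathrm{tr}\,B\ge-4\tau r$.

Next we bound the trace from above. By the Cauchy--Schwarz inequality and $\sum_j\gamma_j\le\Lambda$, the trace of the form $Y_v(g)^2$ is
$$
 \sum_{i\in I_v}\Bigl|\frac{\partial F_v}{\partial x_v(i)}f(v)+\frac pn\sum_{j,u,\eps}\theta_\alpha\eps(f(u)-f(v))\Bigr|^2
 \le32\tau^2\sigma_v+\frac{2\tau^2\Lambda}n\sum_{\alpha\text{ from }v}\frac{\theta_\alpha}{\gamma_j}|f(u)-f(v)|^2.
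$$
By~\eqref{par} and~\eqref{slow}, the trace of $\langle Y,Y\rangle$ is therefore at most $34\tau^2r$.
With $\bar F:=\sum_v\nu_vF_v$, inequalities~\eqref{F} and~\eqref{slow} give
$\mathrm{tr}\,B\le r(4\tau p-2\bar F+2\tau p+68\tau p)$. Since $p\ge1$, the two bounds on the trace yield
\begin{equation}\label{Fbar}
 \bar F\le39\tau p.
\end{equation}

\medskip\noindent{\em The first order conditions.}
We have $|\sigma_u-\sigma_v|\le2|f(v)|\,|f(u)-f(v)|+|f(u)-f(v)|^2$ and
$\sum_\alpha Q_\alpha\gamma_j\sigma_v\le\Lambda r$. So~\eqref{par}, \eqref{slow} and the Cauchy--Schwarz inequality give
\begin{equation}\label{sigma}
 \frac1r\sum_\alpha Q_\alpha|\sigma_u-\sigma_v|\le2\Bigl(\frac\Lambda{\sqrt n}\Bigr)^{1/2}+\frac\Lambda{\sqrt n}\le3\tau.
\end{equation}
As $\nabla\Phi=0$, we have $\langle1,Y(g)\rangle=0$ for all $g$. Take $g_v(i):=\sigma_vx_v(i)$, so that
$g_u(i)-g_v(i)=\sigma_v(x_u(i)-x_v(i))+(\sigma_u-\sigma_v)x_u(i)$.
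Since $x\in[0,\pi]^{V\times I}$, we get from~\eqref{F}, \eqref{Fbar} and~\eqref{sigma}
\begin{equation}\label{S1}
\begin{split}
 S_1:=\frac pr\sum_\alpha Q_\alpha\sigma_v\,\eps\,(x_u(i)-x_v(i))
 &\le\pi\sqrt n\sum_v\nu_v|\nabla F_v|+3\pi\tau p\\
 &\le\pi\sqrt{8p\bar F}+3\pi\tau p=O(\sqrt\tau\,p).
\end{split}
\end{equation}

The function $\Psi$ is homogeneous of degree one in $\mu$, and the maximizer is interior. So
$\partial\Psi/\partial\mu_v=\Phi$ for every $v$. By~\eqref{d1} this means that
\begin{equation}\label{euler}
 \Phi\,\langle h,1\rangle=\langle h,U\rangle+\sum_\alpha\frac{Q_\alpha}{\gamma_j}(h_u-h_v)\qquad\text{for all }h\in\R^V.
\end{equation}
The indicator of a vertex $v$ gives $U_v\le\Phi+\sum_j1/\gamma_j\le\Phi+\Lambda$.
Also $Z_{vij}\ge(\mu_u/\mu_v)^{1/\gamma_j^2}$ for all $i\in I_v$ and $u\in O_j(v)$. Hence every step satisfies
\begin{equation}\label{ratio}
 \gamma_j^{-1}\log(\mu_u/\mu_v)\le U_v\le\Phi+\Lambda.
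\end{equation}
Now take $h=\sigma$ in~\eqref{euler}. By~\eqref{sigma}, $\Phi\le\sum_v\nu_vU_v+3\tau$.
The sum $Z_{vij}$ has at most $e^{a_j}$ terms, so
$\log Z_{vij}=\sum_{u,\eps}\theta_\alpha(\lambda_\alpha-\log\theta_\alpha)\le\sum_{u,\eps}\theta_\alpha\lambda_\alpha+a_j$. Thus
\begin{equation}\label{total}
 \Phi\le\bar F+\Lambda+S_1+S_2+3\tau,\qquad\text{where}\quad
 S_2:=\frac1r\sum_\alpha\frac{Q_\alpha\sigma_v}{\gamma_j}\log\frac{\mu_u}{\mu_v}.
\end{equation}
The steps with $\sigma_v>2\sigma_u$ have $\sigma_v\le2|\sigma_u-\sigma_v|$. By~\eqref{sigma} and~\eqref{ratio}, they
contribute at most $6\tau(\Phi+\Lambda)$ to $S_2$. The other steps have
$\mu_u/\mu_v\le2\nu_u/\nu_v\le2\nu(O_j(v))/\nu_v$, and the last ratio exceeds $1$.
By Jensen's inequality and the indegree bound in~\eqref{width}, they contribute at most
$$
 \sum_j\frac1{\gamma_j}\sum_v\nu_v\log\frac{2\nu(O_j(v))}{\nu_v}
 \le\sum_j\frac1{\gamma_j}\log\Bigl(2\sum_v\nu(O_j(v))\Bigr)\le\sum_j\frac{b_j}{\gamma_j}\le\Lambda.
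$$
Since $6\tau\le1/2$ and $\Lambda\le\tau p$, inequalities~\eqref{Fbar}, \eqref{S1} and~\eqref{total} give
$\Phi=O(\sqrt\tau\,p)=O(\delta^6p)$.

\medskip\noindent{\em Individual vertices.}
Fix $v$. Let $\mu'$ put mass $1/2$ on $v$ and spread the other half evenly over the set $O(v)$.
As $2|O(v)|\le\sum_je^{a_j}\le e^\Lambda$, we have $\mu'_u/\mu'_v\ge e^{-\Lambda}$ for all $u$ in this set.
Evaluate $U_v$ at $(x,\mu')$, keeping for each $i$ only one step, which attains $y_v(i)$. We obtain
$$
 F_v(x)+\frac pn\sum_{i\in I_v}y_v(i)-\Lambda\le U_v(x,\mu')\le2\Psi(x,\mu')\le2\Phi.
$$
Both assertions of the lemma follow.
\end{proof}

\begin{proof}[Proof of Construction~\ref{signs}]
Take $x$ from Lemma~\ref{angles}. Let $s_v(i)$ be the sign of $\cos x_v(i)$ if $|x_v(i)-\pi/2|>y_v(i)$, and let
$s_v(i):=0$ otherwise. If $vu$ is an arc and $s_v(i)\ne0$, then $x_u(i)$ and $x_v(i)$ are on the same side of $\pi/2$.
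This proves $(i)$.

Let $\phi$ be a smooth function on $[0,\pi]$, constant near each end, with $|\phi''|=O(\delta^{-2})$. Expand it as
$\phi(a)=\sum_{\ell\ge0}\phi_\ell\cos\ell a$, so that $\phi_0$ is its mean.
Parseval's identity gives $\sum\ell^4\phi_\ell^2=O(\delta^{-4})$. For $w\in W_v$ we get
\begin{equation}\label{fourier}
\begin{split}
 |(\phi(x_v)-\phi_0)\cdot w|&\le|w|\sum_{\ell\ge1}|\phi_\ell|\,|P_v\cos\ell x_v|\\
 &\le O(\delta^{-2})\,|w|\sqrt{nF_v/p}=O(\delta n)\|w\|_\infty.
\end{split}
\end{equation}
Call $i\in I_v$ {\em bad} if $|x_v(i)-\pi/2|\le\delta$ or $y_v(i)\ge\delta$.
Apply~\eqref{fourier} with $w=1$ and a function $0\le\phi\le1$ that equals $1$ within distance $\delta$ of $\pi/2$ and vanishes beyond
distance $2\delta$. It shows that there are $O(\delta n)$ bad indices of the first kind.
By Lemma~\ref{angles} there are $O(\delta^5n)$ of the second kind. Every zero of $s_v$ is bad, so $(ii)$ holds.

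Finally, take $\phi$ with $|\phi|\le1$, $\phi(\pi-a)=-\phi(a)$, and $\phi=1$ on $[0,\pi/2-\delta]$.
Then $\phi_0=0$, and $s_v$ agrees with $\phi(x_v)$ outside the bad indices. So~\eqref{fourier} gives $(iii)$.
\end{proof}

The term $\Lambda^2$ in Construction~\ref{signs} cannot be replaced by a smaller power of $\Lambda$.
Yu and Yu~\cite{YY} found bipartite graphs of maximum degree $\Delta$, hence of width $O(\log\Delta)$, with uncolorable lists
of size $(\log\Delta)^{2-o(1)}$. For these lists, $(i)$ cannot hold with both signs present at every vertex.

\section{List colorings}\label{s5}

It remains to prove Claim~\ref{narrow}. We first move the lists into a small palette, and then regard the palette as an
affine plane. Call partial maps $h_v$, $v\in V(H)$, {\em compatible} if for every edge $uv$ the maps $h_u$ and $h_v$ agree
wherever both are defined. The repeated halving below is a standard device of discrepancy theory, see~\cite{LSV}.

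\begin{lem}\label{palette}
There is a constant $C_1$ with the following property. Let $H$ have width at most $\Lambda$, let $N$ be a power of $2$, and let
all lists $L(v)$ have size $m\ge C_1(\Lambda^2+N)$. Then there are compatible partial maps $h_v:L(v)\to[N]$, each taking at
least $7N/8$ different values.
\end{lem}

\begin{proof}
For $J=N,N/2,\dots,1$ we define compatible partial maps $h_v^J:L(v)\times[J]\to[N]$. Let $\omega_v^J(z)$ be the number of
pairs mapped to $z$, divided by $mJ$. Start with $h_v^N(b,a):=a$, so that $\omega_v^N(z)=1/N$ for all $z$.

Suppose that the maps $h_v^{2J}$ are given. Put $I_v:=L(v)\times[J]$ and $n:=mJ$. An element $i=(b,a)$ of $I_v$ has two
candidate values, $h_v^+(i):=h_v^{2J}(b,2a-1)$ and $h_v^-(i):=h_v^{2J}(b,2a)$, either of which may be undefined.
Let $e_z^\pm\in\R^{I_v}$ be the indicator of $\{i:h_v^\pm(i)=z\}$, and let $W_v$ be spanned by the $N$ vectors $e_z^+-e_z^-$.
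Construction~\ref{signs} gives signs $s_v$ with $\eta\le\eta_J:=C_0(C_1J)^{-1/48}$.
Let $h_v^J(i)$ be the candidate indicated by $s_v(i)$, and leave it undefined if $s_v(i)=0$.
These maps are compatible by $(i)$.

Let $e^0$ be the indicator of the zeros of $s_v$. Then
$$
 n\bigl(\omega_v^J(z)-\omega_v^{2J}(z)\bigr)=\tfrac12\,s_v\cdot(e_z^+-e_z^-)-\tfrac12\,e^0\cdot(e_z^++e_z^-).
$$
Every sum $\sum_z\pm(e_z^+-e_z^-)$ lies in $W_v$ and has entries of absolute value at most $2$.
So $(ii)$ and $(iii)$ give $\sum_z|\omega_v^J(z)-\omega_v^{2J}(z)|\le2\eta_J$.
Summing over the powers of two $J$ we obtain $\sum_z|\omega_v^1(z)-1/N|\le1/8$, if $C_1$ is large enough.
Hence $h_v(b):=h_v^1(b,1)$ misses at most $N/8$ values.
\end{proof}

\begin{lem}\label{plane}
Let $k\ge2$ be a power of $2$, let $N=4k^2$, and let $H$ be $(k,1)$-choosable.
If $L'(v)\subseteq[N]$ and $|L'(v)|\ge7N/8$ for all $v$, then $H$ has an $L'$-coloring.
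\end{lem}

\begin{proof}
Identify $[N]$ with the point set of $AG(2,2k)$. Call a line {\em poor for $v$} if fewer than $k$ of its $2k$ points are in $L'(v)$.
Fewer than $k$ lines are poor for $v$. Otherwise choose $k$ points outside $L'(v)$ on each of $k$ poor lines.
By~\eqref{johnson} this gives at least $k^3/(2k-1)>N/8$ points, a contradiction.

The lines form an abundant packing, so we can assign distinct lines $\ell(z)$ to the points $z$.
By~\eqref{chi}, $H$ has a proper coloring $v\mapsto P_v$ by lines. At least $k$ points $z\in P_v$ are such that $\ell(z)$
is not poor for $v$. Observation~\ref{descent} gives a proper coloring $v\mapsto z_v$ by such points.
Then $v\mapsto\ell(z_v)$ is again a proper coloring by lines, and now $|\ell(z_v)\cap L'(v)|\ge k$ for all $v$.
A second use of Observation~\ref{descent} gives an $L'$-coloring.
\end{proof}

\begin{proof}[Proof of Claim~\ref{narrow}]
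Let $N=4k^2$ and let the lists $L(v)$ have size $\lceil C_1(\Lambda^2+N)\rceil$. Take the maps $h_v$ of Lemma~\ref{palette}.
By Lemma~\ref{plane} there is a proper coloring $v\mapsto z_v$ with $z_v$ in the image of $h_v$.
Give $v$ a color $b\in L(v)$ with $h_v(b)=z_v$. If adjacent vertices $u$ and $v$ got the same color, compatibility would
force $z_u=z_v$. So this is an $L$-coloring.
\end{proof}

This completes the proofs of Theorem~\ref{main} and Corollary~\ref{adapt}.
The constant $C$ obtained in this way is very large. For the ordinary chromatic number, Section~\ref{s1} and the abundant packings
on $(1+o(1))k^2/c$ points from~\cite{FKK} give the sharp bound $\chi_\ell(G,c)\ge(1-o(1))\sqrt{c\chi(G)}$.
This suggests that complete graphs are asymptotically extremal for lists, too.

\begin{conj}
For fixed $c\ge1$, $\chi_\ell(G,c)\ge(1-o(1))\sqrt{c\,\chi_\ell(G)}$ as $\chi_\ell(G)\to\infty$.
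\end{conj}

Other questions comparing $\chi_\ell(G,1)$ and $\cha(G)$ are collected in~\cite{CE}.
Colorings from lists inside a small palette are studied in~\cite{BK}.

\end{document}
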